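\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\bL{\mathbf{L}}
\def\ba{\mathbf{a}}
\def\ds{\partial^\sigma}
\def\ep{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Non-local Bellman equations]{A characterization of $L_p$-solvability and of the ABP estimate for non-local Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{45K05, 35B65, 35J60, 42B20}
\keywords{non-local Bellman equations, Bessel potential spaces, Aleksandrov--Bakelman--Pucci estimate, measurable kernels.}

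\begin{abstract}
We consider the non-local Bellman operator $F=\sup_{K\in\cA}L_K$, where $\cA$ is an arbitrary family of measurable kernels comparable to $|y|^{-d-\sigma}$ and $0<\sigma<2$. No homogeneity, regularity, or symmetry is assumed. We prove that four properties are equivalent: the continuity of $F$ from $\dot H^\sigma_p$ to $L_p$, the Aleksandrov--Bakelman--Pucci estimate with an integral norm of the data, a weak type estimate of Evans--Lin type, and the strong solvability of $Fu-\lambda u=f$ in $H^\sigma_p$ for large $p$. They hold for every finite family. For the class of kernels whose coefficients have bounded $s$-variation along rays, they hold if and only if $s<2$. We also obtain the solvability of equations with VMO dependence on $x$.
\end{abstract}

\maketitle

\section{Introduction}

Non-local Bellman equations arise in the optimal control of pure jump processes. They also govern linear equations whose kernels depend measurably on the space variable. The model equation is
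\begin{equation}\label{bellman}
Fu-\lambda u=f\quad\text{in }\bR^d,\qquad Fu=\sup_{K\in\cA}L_Ku,
\end{equation}
where $\lambda>0$,
$$
L_Ku(x)=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\chi^{(\sigma)}(y)\big)K(y)\,dy,
$$
and $\chi^{(\sigma)}$ equals $0$, $1_{B_1}$, or $1$ for $\sigma\in(0,1)$, $\sigma=1$, or $\sigma\in(1,2)$, respectively. Here $\cA$ is a nonempty subset of the class $\cK$ of Borel kernels such that
\begin{equation}\label{ell}
\nu|y|^{-d-\sigma}\le K(y)\le\Lambda|y|^{-d-\sigma},
\end{equation}
with fixed $0<\nu\le\Lambda$, and such that $\int_{\partial B_r}yK(y)\,dS=0$ for all $r>0$ if $\sigma=1$.

For a single kernel, Dong and Kim \cite{DK12} proved that $L_K$ is continuous from the Bessel potential space $H^\sigma_p$ to $L_p$ and that \eqref{bellman} is uniquely solvable in $H^\sigma_p$. They asked whether the theory extends to kernels depending on $x$. This was done for H\"older continuous dependence in \cite{MP14,DJK23}. Recently, Ryu \cite{Ry26} treated Dini continuous dependence and showed that the global estimate can fail under uniform continuity, and Dong, Jung, and Kim \cite{DJK26} identified square-Dini continuity as the right condition on the modulus of continuity.

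For second-order equations, the $L_p$-theory beyond linear equations with continuous coefficients rests on three results: the Aleksandrov--Bakelman--Pucci (ABP) estimate, the $W^2_\delta$-estimate of Evans and Lin \cite{Ev85,Li86}, and Caffarelli's $W^2_p$-estimate for Bellman equations \cite{Ca89}. In the non-local case the H\"older and Schauder theories are well developed \cite{CS09,CS11,Se15,DZ19}, but the ABP and $L_p$-estimates are listed as open problems in \cite[Section 3.6]{FR24}. Positive results were obtained by Guillen and Schwab \cite{GS12}, Yu \cite{Yu17}, and Kitano \cite{Ki22} for kernels of the form $(y\cdot Ay)|y|^{-d-\sigma-2}$, for which a Riesz potential of $u$ solves a second-order equation. On the other hand, Jiang and Xu \cite{JX26} showed that under \eqref{ell} alone the ABP estimate is false for every finite exponent. So the answer depends on $\cA$.

In this paper we determine for which families the three results hold. If $F-\lambda$ is to be a bijection from $H^\sigma_p$ onto $L_p$, then $F$ must at least map $H^\sigma_p$ into $L_p$. For second-order operators this is automatic. We prove that the scale-invariant form of this condition,
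\begin{equation}\label{cont}
\|Fu\|_{L_p}\le N\|(-\Delta)^{\sigma/2}u\|_{L_p},
\end{equation}
is \emph{equivalent to each of the three results}; see Theorem \ref{thm1}. Condition \eqref{cont} is a maximal inequality for translation invariant singular integrals, and it can be checked for $p=2$. By \cite{DK12} it holds for every finite family. To our knowledge, the resulting ABP estimate and solvability are new already for two inhomogeneous measurable kernels. We also find the exact amount of radial oscillation which the theory tolerates (Theorem \ref{thm3}), and we solve equations with discontinuous dependence on $x$ (Theorem \ref{thm2}).

The main step is to derive the ABP estimate from \eqref{cont}, without any smallness assumption. We do this through a reverse H\"older inequality for Green measures. For second-order equations Fabes and Stroock \cite{FS84} deduced such an inequality from the ABP estimate, whereas here it has to be proved directly. We attach to each dyadic cube the average of the optimal kernel with respect to the Green measure. We then use \eqref{cont} to construct a bounded concave function of this average, defined as a maximal variance over random choices of kernels. If this function does not drop along a stopping time, then the kernel can be frozen, and the linear theory of \cite{DK12} rules out concentration of the measure. Since the function is bounded, it cannot drop too often. The use of an extremal function goes back to Burkholder \cite{Bu84} and Pisier \cite{Pi75}. Freezing the direction of a measure subject to a differential constraint is an idea of De Philippis and Rindler \cite{DR16}; see also \cite{ADHRS}.

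For the $L_p$-estimate we use Krylov's method of mean oscillation estimates \cite{Kr07,Kr10}, in the non-local form given in \cite{DK12}. The additional observation is that $Fu-L_Ku\ge0$ for every $K\in\cA$. Together with the ABP and Schauder estimates, this sign condition shows that on each ball $u$ almost solves a linear translation invariant equation.

The results are stated in the next section, and Section \ref{aux} contains auxiliary material. We prove the ABP estimate in Section \ref{abp}, the weak type estimate and the necessity of \eqref{cont} in Section \ref{weak}, and mean oscillation estimates in Section \ref{moe}. The proofs of Theorems \ref{thm1} and \ref{thm2} are completed in Section \ref{lp}. Theorem \ref{thm3} is proved in Section \ref{ex}.

\section{Main results}

\subsection{Function spaces and notation}

We write $\ds=-(-\Delta)^{\sigma/2}$, $\|\cdot\|_p=\|\cdot\|_{L_p(\bR^d)}$, and $p'=p/(p-1)$. For $1<p<\infty$, the space $H^\sigma_p$ has the norm $\|u\|_p+\|\ds u\|_p$. By $C^s$ we mean the H\"older space of bounded functions on $\bR^d$, and $C^{\sigma+}=\bigcup_{s>\sigma}C^s$.

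Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. The average of $g$ over $E$ is $(g)_E$. The centered maximal and sharp functions are $\cM g$ and $g^\#$, and $\cM_qg=(\cM|g|^q)^{1/q}$. We use the Hardy--Littlewood and Fefferman--Stein inequalities $\|\cM g\|_p\le N\|g\|_p\le N\|g^\#\|_p$ for $g\in L_p$, $1<p<\infty$. Constants $N$ may always depend on $d,\sigma,\nu,\Lambda$, and the exponents under consideration.

Set
$$
F^*u=\sup_{K\in\cA}|L_Ku|=\max\{Fu,F(-u)\}.
$$
For $u\in C^{\sigma+}$, these suprema do not change if $\cA$ is replaced by a countable subset which is dense in the topology of $L_{1,\mathrm{loc}}(\bR^d\setminus\{0\})$. For $u\in H^\sigma_p$ we define them a.e.\ by using such a subset. Let $N_0=N_0(\cA)\le\infty$ be the least constant such that
\begin{equation}\label{N0}
\|F^*u\|_2\le N_0\|\ds u\|_2,\qquad u\in C_0^\infty.
\end{equation}
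We call $\cA$ \emph{admissible} if $N_0<\infty$.

For $K\in\cK$ and $r>0$, the kernel $K^{(r)}(y)=r^{d+\sigma}K(ry)$ belongs to $\cK$, and $L_{K^{(r)}}[u(r\,\cdot)]=r^\sigma(L_Ku)(r\,\cdot)$. In scaling arguments we rescale all kernels in this way. This changes neither $N_0$ nor the constants in (a)--(d) below.

\subsection{Main theorems}

\begin{theorem}[Characterization]\label{thm1}
Let $d\ge1$, $0<\sigma<2$, and $\emptyset\ne\cA\subset\cK$. The following assertions are equivalent. In each of them, $N$ is independent of $u,f,\lambda,Q$, and $t$.

\emph{(a) (Continuity)} For some $p\in(1,\infty)$, \eqref{cont} holds for all $u\in C_0^\infty$.

\emph{(b) (ABP estimate)} For some finite $p>\max\{1,d/\sigma\}$, all $\lambda>0$, and all $u\in C^{\sigma+}$,
$$
\sup_{\bR^d}u\le N\lambda^{\frac d{\sigma p}-1}\|(\lambda u-Fu)_+\|_p.
$$

\emph{(c) (Weak type estimate)} For some finite $p>\max\{1,d/\sigma\}$, some $\delta>0$, and all $u\in H^\sigma_p$, cubes $Q$, and $t>0$,
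$$
\frac{|\{x\in Q:Fu(x)>t\}|}{|Q|}\le\frac N{t^\delta}\Big(\ell(Q)^{-\sigma}\|u\|_\infty+|Q|^{-1/p}\|(Fu)_-\|_p\Big)^\delta.
$$

\emph{(d) (Solvability)} For some finite $p>\max\{1,d/\sigma\}$, all $\lambda>0$, and all $f\in L_p$, there is $u\in H^\sigma_p$ satisfying \eqref{bellman} a.e.\ and
$$
\|\ds u\|_p+\lambda\|u\|_p\le N\|f\|_p.
$$

These assertions hold if and only if $\cA$ is admissible. In that case \emph{(a)} holds for all $p\in(1,\infty)$, and there is $p_0=p_0(d,\sigma,\nu,\Lambda,N_0)$ such that, for all $p\in[p_0,\infty)$, \emph{(b)--(d)} hold and the solution of \eqref{bellman} is unique in $H^\sigma_p$.
\end{theorem}

\begin{remark}
Let $L$ be a linear operator with a measurable kernel $K(x,y)$ such that $K(x,\cdot)\in\cA$ for all $x$, where $\cA$ is admissible. Since $Lu\le Fu$, (b) is an ABP estimate for $L$, with no regularity in $x$. Applying (c) to $\pm u$, we bound $F^*u$ locally in weak $L_\delta$ by $\|u\|_\infty+\|Lu\|_p$. The same bound holds for $\ds u$, because adding one kernel to $\cA$ preserves admissibility.
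\end{remark}

Next we allow dependence on $x$. Let $K_\beta(x,y)$, $\beta=1,2,\ldots$, be Borel kernels, and set
$$
Gu(x)=\sup_\beta L_\beta u(x),\qquad L_\beta u(x)=L_{K_\beta(x,\cdot)}u(x).
$$

\begin{theorem}[VMO kernels]\label{thm2}
Let $\cA$ be admissible and $K_\beta(x,\cdot)\in\cA$ for all $\beta$ and $x$. Suppose that there is a Borel function $\theta:\bR^d\times\bR^d\to[0,2]$ such that
\begin{equation}\label{vmo}
|L_{K_\beta(x,\cdot)}\varphi-L_{K_\beta(x',\cdot)}\varphi|\le\theta(x,x')F^*\varphi\quad\text{in }\bR^d
\end{equation}
for all $\beta,x,x'$ and $\varphi\in C_0^\infty$, and
$$
\theta^\#(R):=\sup_{z\in\bR^d,\,r\le R}(\theta)_{B_r(z)\times B_r(z)}\to0\quad\text{as }R\to0.
$$
Then for $p\in[p_0,\infty)$ and $\lambda>0$, the operator $G-\lambda$ is a Lipschitz continuous bijection from $H^\sigma_p$ onto $L_p$. There are $\gamma,N>0$, depending only on $d,\sigma,\nu,\Lambda,N_0,p$, such that
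\begin{equation}\label{est2}
\|\ds u\|_p+\lambda\|u\|_p\le N(1+\lambda^{-1}R_0^{-\sigma})\|Gu-\lambda u\|_p
\end{equation}
whenever $u\in H^\sigma_p$, $R_0\in(0,\infty]$, and $\theta^\#(R_0)\le\gamma$.
\end{theorem}

For example, let $K_\beta(x,y)=\sum_{i=1}^nc_{\beta i}(x)K^i(y)$ be convex combinations of arbitrary $K^1,\ldots,K^n\in\cK$. Then \eqref{vmo} holds with $\cA$ the convex hull of the $K^i$ and $\theta(x,x')=\sup_\beta\sum_i|c_{\beta i}(x)-c_{\beta i}(x')|$.

For $s\ge1$, let $\cV_s$ be the set of kernels $a(y)|y|^{-d-\sigma}\in\cK$ such that
$$
\sum_i|a(r_{i+1}e)-a(r_ie)|^s\le1
$$
for all unit vectors $e$ and all $0<r_0<r_1<\cdots$. No regularity in $e$ is imposed.

\begin{theorem}[Admissible families]\label{thm3}
\emph{(i)} Every finite subset of $\cK$ is admissible. More generally, so is every family $\{K_t\}\subset\cK$ indexed by a bounded subset of some $\bR^k$ and satisfying $|K_t(y)-K_{t'}(y)|\le C|t-t'|^\kappa|y|^{-d-\sigma}$ for some $C,\kappa>0$.

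\emph{(ii)} Let $\nu<\Lambda$. Then $\cV_s$ is admissible if and only if $s<2$.
\end{theorem}

\begin{remark}
In particular, if $\nu<\Lambda$, then (a)--(d) all fail for $\cA=\cK$, in agreement with \cite{JX26}. They fail already for the much smaller class $\cV_2$. We do not try to optimize $p_0$ or to keep the constants bounded as $\sigma\to2$.
\end{remark}

\section{Auxiliary results}\label{aux}

We rely on the following two known theorems.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 4.3]{DK12}}]\label{DK}
Let $K\in\cK$ and $\lambda\ge0$. The constants below are independent of $K$ and $\lambda$.

\emph{(i)} For $1<p<\infty$ and $u\in H^\sigma_p$,
$$
\|L_Ku\|_p\le N\|\ds u\|_p,\qquad\|\ds u\|_p+\lambda\|u\|_p\le N\|\lambda u-L_Ku\|_p.
$$
If $\lambda>0$, then $\lambda-L_K$ maps $H^\sigma_p$ onto $L_p$.

\emph{(ii)} If $u$ is smooth and bounded and $0<\alpha<\min\{1,\sigma\}$, then
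$$
[u]_{C^\alpha(B_{1/2})}\le N\int_{\bR^d}|u|(1+|x|)^{-d-\sigma}\,dx+N\sup_{B_1}|\lambda u-L_Ku|.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{DZ19}}]\label{DZ}
There is $\hat\alpha=\hat\alpha(d,\sigma,\nu,\Lambda)\in(0,1)$ with the following property. Let $0<\alpha<\hat\alpha$ and $\sigma+\alpha\notin\bZ$. Let $K_\beta(x,\cdot)\in\cK$, with $\beta$ in any index set, satisfy
\begin{equation}\label{holderK}
|K_\beta(x,y)-K_\beta(x',y)|\le C_0|x-x'|^\alpha|y|^{-d-\sigma}.
\end{equation}
If $v\in C^{\sigma+\alpha}$ and $\sup_\beta(L_\beta v+h_\beta)=0$ in $\bR^d$, then
$$
[v]_{C^{\sigma+\alpha}}\le N(C_0)\big(\|v\|_{C^\alpha}+\sup_\beta\|h_\beta\|_{C^\alpha}\big).
$$
\end{theorem}

This is the time-independent case of the cited theorem, applied to $-v$ in every unit ball. From now on we fix $0<\alpha<\min\{\hat\alpha,\sigma/4\}$ such that $(\sigma,\sigma+\alpha]$ contains no integer, and $\alpha<\sigma-1$ if $\sigma>1$. Applying the elementary bound $\|L_Kv\|_\infty\le N\|v\|_{C^{\sigma+\alpha/2}}$ to $v(\cdot+z)-v$, we get
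\begin{equation}\label{LHolder}
\|L_Kv\|_{C^{\alpha/2}}\le N\|v\|_{C^{\sigma+\alpha}}.
\end{equation}

Put $\langle g\rangle_{x_0,r}=\int|g(x_0+ry)|(1+|y|)^{-d-\sigma}\,dy$. This quantity is bounded both by $N\inf_{B_r(x_0)}\cM g$ and by $Nr^{-d/2}\|g\|_2$.

\begin{lemma}\label{local}
Let $K,K'\in\cK$, $\lambda\ge0$, and $w\in H^\sigma_2$. If $f=\lambda w-L_Kw$ is constant in $B_{4r}(x_0)$, then $g=L_{K'}w$ satisfies
$$
\sup_{B_r(x_0)}|g|+r^\alpha[g]_{C^\alpha(B_r(x_0))}\le N\big(\langle g\rangle_{x_0,r}+\langle f\rangle_{x_0,r}\big).
$$
The same holds for $g=\ds w$.
\end{lemma}

\begin{proof}
By scaling and mollification, we may assume that $x_0=0$, $r=1/2$, $w$ is smooth with all derivatives in $L_2$, and $f$ is constant in $B_{3/2}$. Then $\lambda g-L_Kg=L_{K'}f$, and $|L_{K'}f|\le N\langle f\rangle_{0,1/2}$ in $B_1$. Theorem \ref{DK} (ii) bounds the seminorm, and the supremum is bounded by the seminorm plus $(|g|)_{B_{1/2}}$. Finally, $\ds$ is a constant multiple of $L_{K'}$ for $K'=\nu|y|^{-d-\sigma}$.
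\end{proof}

Fix a radial $\zeta_0\in C_0^\infty(B_2)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_1$, and a radial mollifier $0\le\varrho\in C_0^\infty(B_1)$. Define Schwartz functions $\phi,\psi$ by $\hat\phi=\zeta_0$ and $\ds\psi=\phi-\phi_{-1}$. Here $\phi_j=2^{jd}\phi(2^j\cdot)$, and we define $\psi_j$ and $\varrho_j$ in the same way. The operator
\begin{equation}\label{I}
Ig=\sum_{j\ge1}2^{-j\sigma}\psi_j*g
\end{equation}
is bounded from $L_p$ to $H^\sigma_p$, and $\ds Ig=g-\phi*g$, $I\ds u=u-\phi*u$.

By Theorem \ref{DK} (i) and the density of $\ds C_0^\infty$ in $L_p$, there is a Fourier multiplier operator $T_K$, bounded on $L_p$ for $1<p<\infty$, such that $L_K=T_K\ds$. Given $K_1,\ldots,K_n\in\cK$, let $T=(T_{K_1},\ldots,T_{K_n})$ and let $\|T\|_p$ be its norm from $L_p$ to $L_p(\ell_\infty^n)$. We write $|\cdot|_\infty$ and $|\cdot|_1$ for the norms of $\ell_\infty^n$ and $\ell_1^n$.

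\begin{lemma}\label{CZ}
Outside the support of $g$ we have $T_Kg=k*g$, where
$$
|k(x)|\le N|x|^{-d},\qquad|k(x+z)-k(x)|\le N|z|^\alpha|x|^{-d-\alpha}\quad\text{if }|x|\ge2|z|.
$$
Moreover, $\|T\|_{p_2}\le N(1+\|T\|_{p_1})$ for $p_1,p_2\in(1,\infty)$, with $N$ independent of $n$. In particular, if \eqref{cont} holds for one $p\in(1,\infty)$, then it holds for all of them.
\end{lemma}

\begin{proof}
We have $k=\sum_{j\in\bZ}k_j$, where
$$
k_j=T_K(\phi_j-\phi_{j-1})=2^{jd}(L_{K^{(2^{-j})}}\psi)(2^j\cdot).
$$
Since $\psi$ is a Schwartz function, $|k_j(x)|+2^{-j}|\nabla k_j(x)|\le N2^{jd}(1+2^j|x|)^{-d-\sigma}$. Summing in $j$ gives the kernel bounds. They are uniform in $K$, so they hold for the $\ell_\infty^n$-valued kernel of $T$. The norm inequality is then the Banach-valued Calder\'on--Zygmund theorem \cite[Theorem 5.6.1]{Gr14}. The last assertion follows by monotone convergence over finite subfamilies.
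\end{proof}

\begin{lemma}\label{comm}
Let $\zeta\in C_0^\infty$, $K\in\cK$, and $w\in H^\sigma_2$. Then $[L_K,\zeta]w:=L_K(\zeta w)-\zeta L_Kw$ satisfies
$$
\|[L_K,\zeta]w\|_\infty\le N(\zeta)\|w\|_*,\qquad\|w\|_*:=\sup_x(1+|x|)^{-\sigma/2}\|w\|_{C^{\sigma/2}(B_1(x))}.
$$
\end{lemma}

\begin{proof}
We may assume that $w$ is smooth. Then
$$
[L_K,\zeta]w(x)=w(x)L_K\zeta(x)+\int(\zeta(x+y)-\zeta(x))(w(x+y)-w(x))K(y)\,dy.
$$
Within distance one of the support of $\zeta$, the product of the two differences is at most $N\|w\|_*\min\{1,|y|\}|y|^{\sigma/2}$, which is integrable against $K$. At all other points the right-hand side equals $\int_{|y|\ge1}(\zeta w)(x+y)K(y)\,dy$.
\end{proof}

We will often use the inequalities
\begin{equation}\label{sub}
-F(v-u)\le Fu-Fv\le F(u-v).
\end{equation}
They remain true with $Gu-Gv$ in the middle if all $K_\beta(x,\cdot)$ belong to $\cA$.

\begin{lemma}[Maximum principle]\label{max}
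For any $\cA\subset\cK$, $\lambda>0$, and $u\in C^{\sigma+}$, we have $\lambda\sup u\le\sup(\lambda u-Fu)$.
\end{lemma}

\begin{proof}
Choose $x_1$ with $u(x_1)>\sup u-\ep$. The function $u+\ep\zeta_0(\cdot-x_1)$ attains its maximum at some point $x_2$. There $u(x_2)\ge\sup u-\ep$ and $Fu(x_2)\le N\ep$. Now let $\ep\to0$.
\end{proof}

\begin{lemma}[Classical solvability]\label{classical}
Let $K_\beta(x,\cdot)\in\cK$ satisfy \eqref{holderK}, let $\lambda>0$, and let $C_1:=\sup_\beta\|h_\beta\|_{C^\alpha}<\infty$. Then the equation $\sup_\beta(L_\beta v+h_\beta)=\lambda v$ has a solution with $\|v\|_{C^{\sigma+\alpha}}\le N(C_0,\lambda)C_1$.
\end{lemma}

\begin{proof}
Any solution in $C^{\sigma+\alpha}$ satisfies $\lambda\|v\|_\infty\le C_1$ by Lemma \ref{max} with $\cA=\cK$. The stated bound follows from Theorem \ref{DZ} and interpolation.

To prove existence we regularize the kernels near the origin, as in \cite{Se15}. Replace $K_\beta(x,y)$ by $\nu|y|^{-d-\sigma}$ for $|y|<\ep$. This preserves the assumptions and changes $L_\beta v$ by at most $N\ep^\alpha\|v\|_{C^{\sigma+\alpha}}$. By the a priori bound and the Arzel\`a--Ascoli theorem, it suffices to solve the modified equation.

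That equation has the form $\lambda v-c\,\ds v=H(v)$ with $c>0$. Let $k=0$ if $\sigma\le1$ and $k=1$ if $\sigma>1$. Then $H$ is Lipschitz from $C_b^k$ to $C_b$ and maps $C^{k+\alpha}$ to $C^\alpha$. The resolvent $(\lambda'-c\,\ds)^{-1}$ maps $C^\alpha$ to $C^{\sigma+\alpha}$. Since $k+\alpha<\sigma$, it also maps $C_b$ to $C^{k+\alpha}$, with norm tending to zero as $\lambda'\to\infty$. Fix a large $\lambda'>\lambda$. By the contraction principle, the equation
$$
\lambda'v-c\,\ds v=H(v)+(\lambda'-\lambda)g
$$
defines a Lipschitz map $g\mapsto v$ from $C_b$ to $C_b^k$. Moreover, $v\in C^{k+\alpha}$, and $v\in C^{\sigma+\alpha}$ if $g\in C^\alpha$. By Lemma \ref{max}, on $C^\alpha$ this map contracts the supremum norm by the factor $1-\lambda/\lambda'$. Its iterates starting from zero therefore converge to a fixed point, which is the required solution.
\end{proof}

\section{ABP estimate}\label{abp}

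Until Proposition \ref{propABP}, the family $\cA=\{K_1,\ldots,K_n\}$ is finite. We write $L_i=L_{K_i}$ and $\bL=(L_1,\ldots,L_n)$. No constant will depend on $n$.

Let $m=(m_1,\ldots,m_n)$ be a vector of finite nonnegative measures and $\mu=\sum_im_i$. We call $m$ an \emph{adjoint supersolution} if
\begin{equation}\label{super}
\int\bL\varphi\cdot dm\le\int\varphi\,d\mu\quad\text{for all }0\le\varphi\in C^{\sigma+}.
\end{equation}
We identify absolutely continuous measures with their densities.

\begin{lemma}[Green measures]\label{green}
For any $u\in C^{\sigma+}$ and $x_0\in\bR^d$, there is an adjoint supersolution $m$ such that
\begin{gather}
\varphi(x_0)=\int\varphi\,d\mu-\int\bL\varphi\cdot dm\quad\text{for all }\varphi\in C^{\sigma+},\label{green1}\\
u(x_0)=\int(u-Fu)\,d\mu.\label{green2}
\end{gather}
Moreover, $\mu(\bR^d)=1$, $\mu(\bR^d\setminus B_R(x_0))\le NR^{-\sigma}$, and $\mu(B_{1/2}(x_0))\ge N^{-1}$.
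\end{lemma}

\begin{proof}
The closed sets $E_i=\{L_iu=Fu\}$ cover $\bR^d$. Let $X$ be the space of vectors $g=(g_i)$, where $g_i$ is continuous on $E_i$ and vanishes at infinity. The functional $\pi(g)=\max_i\sup_{E_i}(g_i)_+$ is sublinear on $X$. By Lemma \ref{max},
$$
\varphi(x_0)\le\pi\big((\varphi-L_i\varphi)_i\big),\qquad\varphi\in C_0^\infty.
$$
Thus $(\varphi-L_i\varphi)_i\mapsto\varphi(x_0)$ is a well-defined linear functional on a subspace of $X$. By the Hahn--Banach theorem it has an extension dominated by $\pi$. The extension is positive, so it is given by finite nonnegative measures $m_i$ on $E_i$. This proves \eqref{green1} for $\varphi\in C_0^\infty$. The general case follows by mollification, cut-off, and dominated convergence.

Taking $\varphi=u$ gives \eqref{green2}. For the last three assertions, take $\varphi=1$, $\varphi=\zeta_0(2(\cdot-x_0)/R)$, and $\varphi=\zeta_0(4(\cdot-x_0))$.
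\end{proof}

\begin{lemma}\label{doubling}
If $m$ is an adjoint supersolution and $\ell(Q)\le1$, then $\mu(3Q)\le N\mu(Q)$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$ and $\varphi=\zeta_0(4(\cdot-x_Q)/\ell)$, where $x_Q$ is the center of $Q$. By \eqref{ell}, $L_i\varphi\ge-N\ell^{-\sigma}$ in $Q$, $L_i\varphi\ge N^{-1}\ell^{-\sigma}$ in $3Q\setminus Q$, and $L_i\varphi\ge0$ elsewhere. Now use \eqref{super} and $\ell\le1$.
\end{proof}

In the rest of this section, constants may also depend on $N_0$. For $Z\in L_2(\bR^d;\bR^n)$, set $SZ=\sum_iT_{K_i}^*Z_i$. By duality and \eqref{N0},
\begin{equation}\label{S}
\int Z\cdot\bL v\,dx=\int SZ\,\ds v\,dx\quad(v\in H^\sigma_2),\qquad\|SZ\|_2\le N_0\big\||Z|_1\big\|_2.
\end{equation}
Let $\Sigma$ be the simplex of probability vectors in $\bR^n$. A \emph{random field} on a cube $Q$ is a random variable $\ba$ with finitely many values, each of which is a measurable function $Q\to\Sigma$ extended by zero. For $b\in\Sigma$ and $\ell=\ell(Q)$, define
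$$
V_\ell(b)=\sup\big\{|Q|^{-1}\bE\|S(\ba-b1_Q)\|_2^2:\ \ba\text{ is a random field on }Q,\ \bE\ba=b1_Q\big\}.
$$
Since $S$ commutes with translations, this does not depend on the position of $Q$.

\begin{lemma}\label{V}
The function $V_\ell$ is concave, and $0\le V_{\ell/2}\le V_\ell\le N_0^2$.

Let $\ba$ be a random field on $Q$ with $\bE\ba=b1_Q$. Suppose that for each outcome we are given finitely many disjoint cubes $P\subset Q$, on each of which $\ba$ equals a constant $\ba_P$. Then
\begin{equation}\label{glue}
|Q|V_{\ell(Q)}(b)\ge\bE\|S(\ba-b1_Q)\|_2^2+\bE\sum_P|P|V_{\ell(P)}(\ba_P).
\end{equation}
\end{lemma}

\begin{proof}
The expectation in the definition of $V_\ell$ is the variance of the $L_2$-valued random variable $S\ba$. It is at most $\bE\|S\ba\|_2^2\le N_0^2|Q|$. The variance of a mixture of two distributions is at least the corresponding average of their variances, which proves concavity.

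To prove \eqref{glue}, condition on the outcome and replace $\ba$ on each $P$ by a random field $\ba^P$ with mean $\ba_P1_P$. Choose these fields independent and almost extremal for $V_{\ell(P)}(\ba_P)$. The resulting field $\ba'$ has mean $b1_Q$, and
$$
S(\ba'-b1_Q)=S(\ba-b1_Q)+\sum_PS(\ba^P-\ba_P1_P).
$$
Conditionally, the terms of the sum are independent and have mean zero, so the second moments add. This gives \eqref{glue}. Taking $\ba=b1_Q$ and the $2^d$ children of $Q$, we get $V_{\ell/2}\le V_\ell$.
\end{proof}

Suppose that the $m_i$ have positive densities. For a cube $Q$, put
$$
b_Q=\frac{m(Q)}{\mu(Q)},\qquad\Psi(Q)=1+V_{\ell(Q)}(b_Q)\in[1,1+N_0^2].
$$
The next lemma is the key step of the paper.

\begin{lemma}\label{key}
There are $H>1$ and $\eta\in(0,1)$, depending only on $d,\sigma,\nu,\Lambda,N_0$, with the following property. Let $m$ be an adjoint supersolution with positive bounded densities. Then every cube $Q$ with $\ell(Q)\le1$ contains a family $\cP(Q)$ of disjoint cubes such that
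\begin{gather}
(\mu)_P\le H(\mu)_Q\ \text{ for }P\in\cP(Q),\qquad\mu\le H(\mu)_Q\ \text{ a.e.\ in }Q\setminus\textstyle\bigcup\cP(Q),\label{key1}\\
\sum_{P\in\cP(Q)}\mu(P)\Psi(P)\le\mu(Q)(\Psi(Q)-\eta).\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
Rescaling $Q$ to unit size multiplies the right-hand side of \eqref{super} by $\ell(Q)^\sigma\le1$ and preserves the values of $\Psi$. So we assume that $Q=[0,1)^d$ and $\mu(Q)=1$. We will choose, in this order, a large number $A$, large integers $k$ and $j\ge3$, and a small $\eta$. The constants $N$ are independent of these four parameters.

\emph{Step 1: The cubes.} The set $\Omega=\{\cM(\mu1_Q)>A\}$ is open, and $|\Omega|\le N/A<1$ for large $A$. It is the disjoint union of the maximal dyadic cubes $W$ such that the concentric ball of radius $4\sqrt d\,\ell(W)$ lies in $\Omega$. Each $W$ is contained in $Q$ or disjoint from it, and we keep only those in $Q$. By maximality there is a point outside $\Omega$ within distance $N\ell(W)$ of $W$. Hence
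\begin{equation}\label{W}
\mu(W)\le N_1A|W|,\qquad N_1=N_1(d)\ge1.
\end{equation}
Let $\cR_k$ consist of the dyadic cubes $R\subset W$ with $\ell(R)=2^{-k}\ell(W)$, for all such $W$. Put $A_k=2^{kd}N_1A$. Then $(\mu)_R\le A_k$ for $R\in\cR_k$, and $\mu\le A$ a.e.\ in $Q\setminus\Omega$. Thus \eqref{key1} holds with $\cP(Q)=\cR_{k+j}$ and $H=A_{k+j}$. We suppose that \eqref{key2} fails and derive a contradiction.

\emph{Step 2: The frozen kernel.} The point $b_Q$ lies in the relative interior of $\Sigma$. By concavity there is $z\in\bR^n$ such that $1+V_1(b)\le z\cdot b$ on $\Sigma$, with equality at $b_Q$. In particular, $z_i\ge1$ for all $i$. For dyadic $\ell\le1$, the function
$$
D_\ell(b)=z\cdot b-1-V_\ell(b)
$$
is nonnegative, convex in $b$, and nonincreasing in $\ell$. We have
$$
\Psi(Q)=z\cdot m(Q)\ge\mu(Q\setminus\Omega)+\sum_{R\in\cR_k}\mu(R)\,z\cdot b_R,
$$
and, by concavity,
$$
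\sum_{P\in\cR_{k+j}}\mu(P)\Psi(P)\le\sum_{R\in\cR_k}\mu(R)\big(1+V_{2^{-j}\ell(R)}(b_R)\big).
$$
Since \eqref{key2} fails, it follows that
\begin{equation}\label{deficit}
\mu(Q\setminus\Omega)+\sum_{R\in\cR_k}\mu(R)D_{2^{-j}\ell(R)}(b_R)<\eta.
\end{equation}
By Chebyshev's inequality, there is a finite nonempty family $\cG\subset\cR_k$ such that
\begin{equation}\label{good}
D_{2^{-j}\ell(R)}(b_R)\le\sqrt\eta\ \text{ for }R\in\cG,\qquad\mu\big(Q\setminus\textstyle\bigcup\cG\big)\le\sqrt\eta.
\end{equation}
Let $R_*$ be a \emph{smallest} cube in $\cG$, and put $b_*=b_{R_*}$ and $\ell_*=2^{-j}\ell(R_*)$. Then $D_\ell(b_*)\le\sqrt\eta$ for all dyadic $\ell\in[\ell_*,1]$. Define
$$
Z=\sum_{R\in\cG}(\mu)_R(b_R-b_*)1_R,\qquad\text{so that}\quad\int|Z|_1\,dx\le2.
$$

\emph{Step 3: The variance is small.} On $Q$ let $a=b_*+Z/A_k$. On each $R\in\cG$ this is a convex combination of $b_*$ and $b_R$, and elsewhere it equals $b_*$. Divide each $R\in\cG$ into dyadic cubes of side $2^{-j}\ell(R)$, and the rest of $Q$ into dyadic cubes of side $\ell_*$. Every cube $P$ of this finite partition satisfies $\ell_*\le\ell(P)\le2^{-j}$. On it $a$ is a constant $a_P$, and $D_{\ell(P)}(a_P)\le\sqrt\eta$ by convexity. Hence, with $\bar a=(a)_Q$,
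\begin{equation}\label{lower}
\sum_P|P|V_{\ell(P)}(a_P)\ge z\cdot\bar a-1-\sqrt\eta\ge V_1(\bar a)-\sqrt\eta.
\end{equation}

Denote $\bZ^d$-periodic extensions from $Q$ by a tilde. Let $s$ be uniformly distributed on $\ell_*\bZ^d\cap Q$, and let $\ba(x)=\tilde a(x+s)1_Q(x)$. Since $a$ is constant on dyadic cubes of side $\ell_*$, we have $\bE\ba=\bar a1_Q$. For each $P$, with probability at least $1-d2^{-j}$, some integer translate of $P-s$ is contained in $Q$. These translates are disjoint. Applying \eqref{glue} to them, and using \eqref{lower} and $V_\ell\le N_0^2$, we get
$$
\bE\|S(\ba-\bar a1_Q)\|_2^2\le\sqrt\eta+d2^{-j}N_0^2=:\ep^2.
$$
The event $s\in[0,1/8)^d$ has probability $8^{-d}$. So for some such $s$,
\begin{equation}\label{small}
\|SZ_s\|_2\le NA_k\ep,\qquad\text{where }Z_s=\big(\tilde Z-(Z)_Q\big)1_{Q+s}.
\end{equation}

\emph{Step 4: Testing the equation.} Take $\zeta\in C_0^\infty((1/4,3/4)^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/3,2/3]^d$. The kernel of $b_*\cdot\bL$ belongs to $\cK$. Let $w$ solve
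$$
w-b_*\cdot\bL w=1_\Omega,
$$
and put $g=\zeta\bL w$ and $\tau=A^{-\sigma/(4d)}$. By Theorem \ref{DK} (i) with $p=2$ and $p=4d/\sigma$, \eqref{N0}, and the Sobolev embedding,
\begin{equation}\label{w}
\|w\|_{H^\sigma_2}+\|F^*w\|_2\le NA^{-1/2},\qquad\|w\|_{C^{\sigma/2}}\le N\tau.
\end{equation}
In particular, $|[L_i,\zeta]w|\le N\tau$ by Lemma \ref{comm}. Let $Y=(m-\mu b_*)1_Q$, so that $|Y|_1\le2\mu$. Lemma \ref{doubling} and \eqref{deficit} give a constant $c_0=c_0(d,\sigma,\nu,\Lambda)>0$ such that
\begin{equation}\label{test}
c_0-\eta\le\int_\Omega\zeta\mu\,dx=\int\zeta w\mu\,dx-\int m\cdot g\,dx+\int Y\cdot g\,dx.
\end{equation}

The first term on the right is at most $N\tau$. For the second, we use \eqref{super} with $\varphi=\zeta(\|w\|_\infty-w)\ge0$. This is justified by mollification, since $\varphi\in H^\sigma_2$ and $m\in L_2$. We have $L_i\varphi\ge-g_i-N\tau$ in $Q$ and $L_i\varphi\ge0$ outside $Q$. Therefore $-\int m\cdot g\,dx\le N\tau$.

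For the third term, let $\bar Y$ be obtained from $Y$ by averaging over each $R\in\cR_k$, and write $Y=(Y-\bar Y)+(\bar Y-Z)+Z$. By Lemma \ref{local}, if $R\in\cR_k$ and $R\subset W$, then
$$
\max_i\osc_Rg_i\le N2^{-k\alpha}\inf_W\big(1+\cM(F^*w)\big).
$$
So by \eqref{W}, \eqref{w}, and $|\Omega|\le N/A$,
$$
\Big|\int(Y-\bar Y)\cdot g\,dx\Big|\le N2^{-k\alpha}A\int_\Omega\big(1+\cM(F^*w)\big)\,dx\le N2^{-k\alpha}.
$$
Next, $\bar Y-Z$ vanishes on $\bigcup\cG$ and equals $\bar Y$ elsewhere. Thus $|\bar Y-Z|_1$ is bounded by $2A_k$, and by \eqref{good} its integral is at most $2\sqrt\eta$. By the Cauchy--Schwarz inequality,
$$
\Big|\int(\bar Y-Z)\cdot g\,dx\Big|\le NA_k^{1/2}\eta^{1/4}.
$$
Finally, $\int Z\cdot g\,dx$ differs from $\int Z\cdot\bL(\zeta w)\,dx$ by at most $N\tau$. Outside $[1/8,1)^d$ we have $|\bL(\zeta w)(x)|_\infty\le N\tau(1+|x|)^{-d-\sigma}$. So $\bL(\zeta w)$ is integrable, and its integral is zero because its Fourier transform vanishes at the origin. Hence
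$$
\int Z\cdot\bL(\zeta w)\,dx=\int Z_s\cdot\bL(\zeta w)\,dx+\int\big(Z-Z_s-(Z)_Q\big)\cdot\bL(\zeta w)\,dx.
$$
The first integral on the right is at most $NA_k\ep$ by \eqref{S}, \eqref{small}, and \eqref{w}. In the second, $Z-Z_s-(Z)_Q$ vanishes on $[1/8,1)^d$, so this integral is at most $N\tau$.

Inserting these bounds in \eqref{test}, we arrive at
$$
c_0-\eta\le NA^{-\sigma/(4d)}+N2^{-k\alpha}+NA_k\big(2^{-j/2}+\eta^{1/4}\big).
$$
This is false for a suitable successive choice of $A$, $k$, $j$, and $\eta$.
\end{proof}

\begin{proposition}[ABP estimate]\label{propABP}
Let $\cA\subset\cK$ be any admissible family. There is $q=q(d,\sigma,\nu,\Lambda,N_0)\ge8d/\sigma$ such that, for all $\lambda>0$ and $u\in C^{\sigma+}$,
\begin{equation}\label{pointABP}
\lambda u\le NJ_\lambda\big((\lambda u-Fu)_+\big),\qquad J_\lambda f(x):=\Big(\int_{\bR^d}\frac{|f(x+\lambda^{-1/\sigma}y)|^q}{(1+|y|)^{d+1}}\,dy\Big)^{1/q}.
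\end{equation}
\end{proposition}

By Young's inequality for convolutions, for $p\ge q$ we have
\begin{equation}\label{J}
\|J_\lambda f\|_p+\lambda^{-d/(\sigma p)}\|J_\lambda f\|_\infty\le N\|f\|_p.
\end{equation}
Thus \eqref{pointABP} implies (b) for every finite $p\ge q$.

\begin{proof}[Proof of Proposition \ref{propABP}]
By scaling and translation we take $\lambda=1$ and $x=0$. By dominated convergence we may assume that $\cA$ is finite.

First let $m$ and $Q$ be as in Lemma \ref{key}. Put $\cP_0=\{Q\}$ and $\cP_{j+1}=\bigcup_{P\in\cP_j}\cP(P)$. By \eqref{key1}, $\mu\le H^j(\mu)_Q$ a.e.\ in $Q\setminus\bigcup\cP_j$. Let $\vartheta=1-\eta/(1+N_0^2)$. By \eqref{key2},
$$
\mu\big(\{x\in Q:\mu(x)>H^j(\mu)_Q\}\big)\le\sum_{P\in\cP_j}\mu(P)\Psi(P)\le(1+N_0^2)\vartheta^j\mu(Q).
$$
Choose $q_1\in(1,\infty)$ with $H^{q_1'-1}\vartheta<1$. Summing in $j$, we obtain the reverse H\"older inequality
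$$
\int_Q\mu^{q_1'}\,dx\le N(\mu)_Q^{q_1'-1}\mu(Q).
$$
If $\mu(\bR^d)=1$, summing over a grid of unit cubes gives $\|\mu\|_{q_1'}\le N$.

Now let $m$ be given by Lemma \ref{green} for $u$ and $x_0=0$. Discard the indices with $m_i=0$, which does not increase $N_0$. The convolution of $m$ with a Gaussian is an adjoint supersolution with positive bounded densities. Letting the variance of the Gaussian tend to zero, we conclude that $\mu$ has a density and $\|\mu\|_{q_1'}\le N$.

Take $q=\max\{2q_1,8d/\sigma\}$. Interpolating with the tail bound in Lemma \ref{green}, we get
$$
\|\mu\|_{q'}\le N,\qquad\|\mu\|_{L_{q'}(\bR^d\setminus B_R)}\le NR^{-\sigma(1-q_1/q)}\le NR^{-\sigma/2}\quad\text{for }R\ge1.
$$
Since $(d+1)/q\le\sigma/4$, this implies $\|(1+|x|)^{(d+1)/q}\mu\|_{q'}\le N$. It remains to apply H\"older's inequality in \eqref{green2}.
\end{proof}

\section{Weak type estimate}\label{weak}

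In this section $\cA$ is not assumed to be admissible, and constants do not depend on $N_0$. They may depend on the constants in the hypothesis (b) or (c). The first proof follows the second-order arguments of \cite{FS84,Ev85,Li86}.

\begin{proposition}\label{bc}
Assertion \emph{(b)} implies \emph{(c)} with the same $p$.
\end{proposition}

\begin{proof}
By scaling, let $Q=[0,1)^d$. Assertion (b) is inherited by subfamilies. Along an increasing sequence of finite subfamilies, $Fu$ increases and $(Fu)_-$ converges in $L_p$ by dominated convergence. So we may assume that $\cA$ is finite and then, by density, that $u\in C_0^\infty$. Let $m$ be given by Lemma \ref{green}, with $x_0$ the center of $Q$.

For $0\le f\in C_0^\infty$ and $\lambda>0$, Lemma \ref{classical} gives a solution of $\lambda v-Fv=f$. By Lemma \ref{max} and (b),
\begin{equation}\label{v}
0\le v\le M:=N\lambda^{\frac d{\sigma p}-1}\|f\|_p,\qquad\lambda v-L_iv\ge f.
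\end{equation}
With $\lambda=1$, \eqref{green1} yields $\int f\,d\mu\le v(x_0)\le N\|f\|_p$. Thus $\mu$ has a density and $\|\mu\|_{p'}\le N$.

Next let $P\subset Q$ be a cube, let $f\not\equiv0$ be supported in the interior of $P$, and take $\lambda=\ell(P)^{-\sigma}\ge1$. Let $0\le\zeta\le1$ be a standard cut-off function equal to one on $P$ and supported in $3P$. Let $\Theta$ be a smooth convex function with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[1,\infty)$. The function $h=2\zeta-v/M$ is at least one in $P$ and nonpositive outside $3P$. By convexity and \eqref{v},
$$
L_i\Theta(h)\ge\Theta'(h)L_ih\ge f/M-N\lambda1_{3P},\qquad0\le\Theta(h)\le2\cdot1_{3P}.
$$
So \eqref{super} and Lemma \ref{doubling} give $\int f\,d\mu\le N(f^p)_P^{1/p}\mu(P)$. By approximation this holds for indicator functions. Hence there is $\kappa\in(0,1)$ such that, for measurable $E$,
\begin{equation}\label{half}
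|E\cap P|>\kappa|P|\quad\Longrightarrow\quad\mu(E\cap P)\ge\mu(P)/2.
\end{equation}

Let $E\subset Q$ with $0<|E|\le\kappa$. The maximal dyadic cubes $P\subset Q$ with $|E\cap P|>\kappa|P|$ are proper subcubes of $Q$ and cover almost all of $E$. Let $E'$ be the union of their parents. Considering the maximal parents, we see that $|E|\le\kappa|E'|$. By \eqref{half} and Lemma \ref{doubling}, $\mu(E')\le N_2\mu(E)$ with some $N_2>1$. Repeat this construction until the measure exceeds $\kappa$, and then use \eqref{half} with $P=Q$. Since $\mu(Q)\ge N^{-1}$, we obtain
$$
|E|\le N\mu(E)^\delta\quad\text{for all measurable }E\subset Q,\qquad\text{where }N_2^{-\delta}=\kappa.
$$
Finally, by \eqref{green2},
$$
t\,\mu(\{Fu>t\})\le\int(Fu)_+\,d\mu\le2\|u\|_\infty+\int(Fu)_-\,d\mu\le2\|u\|_\infty+N\|(Fu)_-\|_p.
$$
The last two inequalities give (c).
\end{proof}

The passage from a local weak type bound to boundedness is familiar in the theory of singular integrals; compare \cite{LO20}.

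\begin{proposition}\label{ca}
Assertion \emph{(c)} implies \emph{(a)}.
\end{proposition}

\begin{proof}
Let $K_1,\ldots,K_n\in\cA$ and let $T$ be as in Lemma \ref{CZ}. Its norms are finite, and it suffices to bound $\|T\|_{2p}$ independently of these kernels.

For $g\in C_0^\infty$, put $g_1=g1_{B_3}$, $g_2=g-g_1$, and $u=Ig_1$; see \eqref{I}. Then $Tg_1=\bL u+(T\phi)*g_1$. By Theorem \ref{DK} (i) and the Sobolev embedding,
$$
\big\||(T\phi)*g_1|_\infty\big\|_\infty+\|u\|_\infty+\|L_{K_1}u\|_p\le N\|g_1\|_p.
$$
Since $(F(\pm u))_-\le|L_{K_1}u|$, assertion (c) applied to $\pm u$ shows that for $t\ge1$,
$$
\big|\{x\in B_{1/2}:|Tg_1|_\infty>Nt\|g_1\|_p\}\big|\le Nt^{-\delta}.
$$
Using H\"older's inequality on this set, we get
$$
(|Tg_1|_\infty)_{B_{1/2}}\le N\big(t+t^{-\delta/p'}\|T\|_p\big)\cM_pg(0).
$$
By the kernel estimate in Lemma \ref{CZ}, $|Tg_2-Tg_2(0)|_\infty\le N\cM g(0)$ in $B_{1/2}$. After scaling and translation, these bounds yield
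$$
(|Tg|_\infty)^\#\le N\big(t+t^{-\delta/p'}\|T\|_p\big)\cM_pg\quad\text{in }\bR^d.
$$
Taking $L_{2p}$ norms and using Lemma \ref{CZ} again, we obtain $\|T\|_{2p}\le Nt+Nt^{-\delta/p'}\|T\|_{2p}$. The last term is absorbed for large $t$.
\end{proof}

\section{Mean oscillation estimates}\label{moe}

In this section $\cA$ is admissible, $q$ is the exponent in Proposition \ref{propABP}, and constants may depend on $N_0$. Let $\cA'$ be any nonempty subfamily of $\cA$, and let $F'$ be its Bellman operator. The constants do not depend on $\cA'$. For $u\in C_0^\infty$, put
$$
U=\cM_q\big(|\ds u|+F^*u\big)(0).
$$

\begin{lemma}[Choice of a linear equation]\label{linearize}
For any $\ep>0$ there are $M,N_\ep\ge1$ with the following property. For any $u\in C_0^\infty$ and $r>0$, there is $K\in\cA'$ such that
$$
(|L_Ku|^2)_{B_r}^{1/2}\le\ep U+N_\ep(|F'u|^q)_{B_{Mr}}^{1/q}.
$$
\end{lemma}

\begin{proof}
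We may assume that $U>0$. By scaling, it suffices to consider one radius $r\le1/2$, to be chosen depending on $\ep$, with $M=2/r$. Put $f=F'u$, $\bar u=u-\phi*u$, and
$$
h_K=\zeta_0L_Ku-L_K(\zeta_0\bar u)=\zeta_0\,\phi*L_Ku-[L_K,\zeta_0]\bar u.
$$
We first show that
\begin{equation}\label{hK}
\|h_K\|_{C^\alpha}+\|\zeta_0\bar u\|_{C^\alpha}\le NU,\qquad K\in\cA'.
\end{equation}
The $C^1$ norm of $\zeta_0\,\phi*L_Ku$ is at most $N\cM(L_Ku)(0)\le NU$. By \eqref{I}, $\bar u=\sum_{j\ge1}u_j$ with $u_j=2^{-j\sigma}\psi_j*\ds u$. For $k=0,1,2$, H\"older's inequality gives
\begin{align*}
|\nabla^ku_j(x)|&\le N2^{j(k-\sigma+d/q)}\Big(\int|\ds u(z)|^q(1+|x-z|)^{-d-1}\,dz\Big)^{1/q}\\
&\le N2^{j(k-\sigma+d/q)}(1+|x|)^{(d+1)/q}U.
\end{align*}
Since $d/q\le\sigma/8$, we get $\|u_j\|_*+2^{-j}\|\nabla u_j\|_*\le N2^{-3j\sigma/8}U$. We apply Lemma \ref{comm} to $[L_K,\zeta_0]u_j$ and to its gradient $[L_K,\nabla\zeta_0]u_j+[L_K,\zeta_0]\nabla u_j$, and interpolate. This yields
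$$
\|[L_K,\zeta_0]u_j\|_{C^\alpha}+\|\zeta_0u_j\|_{C^\alpha}\le N2^{j(\alpha-3\sigma/8)}U.
$$
Summing in $j$ proves \eqref{hK}.

By Lemma \ref{classical}, there is $v$ with $\|v\|_{C^{\sigma+\alpha}}\le NU$ and
$$
\sup_{K\in\cA'}(L_Kv+h_K+\zeta_0\bar u)=v.
$$
Put $w=\zeta_0\bar u-v$ and $E_K=L_Kv+h_K$. Then, by \eqref{LHolder} and \eqref{hK},
\begin{equation}\label{EK}
\zeta_0L_Ku=L_Kw+E_K,\qquad\sup_{K\in\cA'}E_K=-w,\qquad\|E_K\|_{C^{\alpha/2}}\le NU.
\end{equation}
Taking suprema in the first identity, we get $w-Fw\le-\zeta_0f$ and $-w-F(-w)\le\zeta_0f$. Hence Proposition \ref{propABP} gives
$$
\|w\|_\infty\le N\|f\|_{L_q(B_2)}.
$$

Choose $K\in\cA'$ with $E_K(0)\ge-w(0)-rU$. By \eqref{EK}, $|E_K|\le\|w\|_\infty+Nr^{\alpha/2}U$ in $B_{2r}$. Let $\zeta=\zeta_0(\cdot/r)$ and $\check K(y)=K(-y)$. Because $f-L_Ku\ge0$, we have $|L_Ku|\le2|f|-L_Ku$. Also $L_Ku=L_Kw+E_K$ in $B_{2r}\subset B_1$. Therefore
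$$
\int\zeta|L_Ku|\,dx\le\int\zeta(2|f|+|E_K|)\,dx-\int wL_{\check K}\zeta\,dx.
$$
Since $\|L_{\check K}\zeta\|_1\le Nr^{d-\sigma}$ and $d/q\le\sigma$, this implies
$$
(|L_Ku|)_{B_r}\le Nr^{\alpha/2}U+Nr^{-\sigma}\|f\|_{L_q(B_2)}.
$$
Finally, $(|L_Ku|^q)_{B_r}^{1/q}\le U$ and $q>2$. By interpolation,
$$
(|L_Ku|^2)_{B_r}^{1/2}\le\ep U/2+N(\ep)(|L_Ku|)_{B_r}.
$$
It remains to take $r$ sufficiently small.
\end{proof}

\begin{proposition}[Mean oscillation estimate]\label{osc}
For any $\ep>0$ there are $M,N_\ep\ge1$ such that, for all $u\in C_0^\infty$ and $r>0$,
$$
\big(|\ds u-(\ds u)_{B_r}|\big)_{B_r}\le\ep U+N_\ep(|F'u|^q)_{B_{Mr}}^{1/q}.
$$
\end{proposition}

\begin{proof}
We start as in \cite[Section 5]{DK12}. Let $\kappa\ge1$, $K\in\cA$, $\lambda>0$, and $f=\lambda u-L_Ku$. Let $w\in H^\sigma_2$ solve $\lambda w-L_Kw=f1_{B_{4\kappa r}}$. By Theorem \ref{DK} (i),
$$
\|\ds w\|_2\le N(\kappa r)^{d/2}(f^2)_{B_{4\kappa r}}^{1/2}.
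$$
Lemma \ref{local}, applied to $u-w$ with radius $\kappa r$, then gives
$$
\osc_{B_r}\ds(u-w)\le N\kappa^{-\alpha}\big(\cM(\ds u)(0)+\cM f(0)+(f^2)_{B_{4\kappa r}}^{1/2}\big).
$$
Combining these estimates and letting $\lambda\to0$, we get
$$
\big(|\ds u-(\ds u)_{B_r}|\big)_{B_r}\le N\kappa^{-\alpha}U+N\kappa^{d/2}(|L_Ku|^2)_{B_{4\kappa r}}^{1/2}.
$$
Fix $\kappa$ with $N\kappa^{-\alpha}\le\ep/2$. Then choose $K$ by Lemma \ref{linearize}, with $4\kappa r$ in place of $r$ and $\ep/(2N\kappa^{d/2})$ in place of $\ep$.
\end{proof}

\section{$L_p$-estimate}\label{lp}

We set $p_0=3q(\sigma+\alpha)/\alpha$.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{sub} and Lemma \ref{CZ}, the operators $F$, $G$, and $L_\beta$ extend from $C_0^\infty$ to Lipschitz maps from $H^\sigma_p$ to $L_p$. On $H^\sigma_p\cap C^{\sigma+}$ the extensions agree with the pointwise definitions, as one sees by mollification and cut-off. By \eqref{pointABP}, \eqref{J}, and density,
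\begin{equation}\label{compare}
\lambda|u-v|\le NJ_\lambda\big((Gu-\lambda u)-(Gv-\lambda v)\big)
\end{equation}
for $u,v\in C^{\sigma+}$ and for $u,v\in H^\sigma_p$. This proves injectivity and the bound $\lambda\|u\|_p\le N\|Gu-\lambda u\|_p$.

\emph{Step 1: The a priori estimate.} To prove \eqref{est2}, it now suffices to show that
\begin{equation}\label{apriori}
\|\ds u\|_p\le N\|Gu\|_p+NR_0^{-\sigma}\|u\|_p
\end{equation}
for $u\in C_0^\infty$ and finite $R_0$. Given $\ep>0$, take $M$ from Proposition \ref{osc}. Put $r_0=R_0/M$, $g=\ds u$, and
$$
g^\flat(x)=\sup_{r\le r_0}\big(|g-(g)_{B_r(x)}|\big)_{B_r(x)}.
$$
For $r\le r_0$ and $B=B_{Mr}(x)$, choose $x'\in B$ with $(\theta(\cdot,x'))_B\le\gamma$, and let $\cA'=\{K_\beta(x',\cdot)\}_\beta$. By \eqref{vmo}, $|F'u|\le|Gu|+\theta(\cdot,x')F^*u$. Proposition \ref{osc}, H\"older's inequality, and $\theta\le2$ give
$$
g^\flat\le\ep\cM_q(|g|+F^*u)+N_\ep\cM_q(Gu)+2N_\ep\gamma^{1/(2q)}\cM_{2q}(F^*u).
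$$
Since $p>2q$ and $\|F^*u\|_p\le N\|g\|_p$,
\begin{equation}\label{flat}
\|g^\flat\|_p\le N\big(\ep+N_\ep\gamma^{1/(2q)}\big)\|g\|_p+NN_\ep\|Gu\|_p.
\end{equation}

To treat larger balls, let $g_0=r_0^{-d}\varrho(\cdot/r_0)*g$. Then $\|g_0\|_p\le Nr_0^{-\sigma}\|u\|_p$, and $(|g|)_{B_{r_0}(z)}\le Ng^\flat(z)+|g_0(z)|$ for all $z$. Averaging over $z\in B_{2r}(x)$, we see that $(|g|)_{B_r(x)}\le N\cM(g^\flat+|g_0|)(x)$ for $r\ge r_0$. Hence
$$
\|g\|_p\le N\|g^\#\|_p\le N\|g^\flat\|_p+Nr_0^{-\sigma}\|u\|_p.
$$
We combine this with \eqref{flat}, and choose first $\ep$ and then $\gamma$ small. This proves \eqref{apriori}.

\emph{Step 2: Approximate solutions.} We enlarge $\cA$ to the set of all $K\in\cK$ such that $L_K\le F$ on $C^{\sigma+}$. This does not change $F$, and the new family is closed under averaging. Let $L_\beta^j$ and $G_j$ correspond to the convolutions of the kernels $K_\beta$ with $\varrho_j$ in $x$. These kernels satisfy \eqref{holderK}. They also satisfy \eqref{vmo} with $\int\varrho_j(z)\theta(x-z,x'-z)\,dz$ in place of $\theta$, which does not increase $\theta^\#$. So \eqref{est2} and \eqref{compare} hold for $G_j$ uniformly in $j$. Moreover, for $v\in H^\sigma_p$,
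\begin{equation}\label{Gj}
|L_\beta^jv-L_\beta v|+|G_jv-Gv|\le2\vartheta_jF^*v,\qquad\vartheta_j(x)=\int\varrho_j(z)\theta(x,x-z)\,dz.
\end{equation}
We have $\vartheta_j\le2$, and the average of $\vartheta_j$ over any ball of radius $2^{-j}$ is at most $N\theta^\#(2^{1-j})$. Thus $\vartheta_j\to0$ in $L_{1,\mathrm{loc}}$.

Let $f\in L_p$, and take $f_j\in C_0^\infty$ converging to $f$ in $L_p$. By Lemma \ref{classical} there is $u_j\in C^{\sigma+\alpha}$ with $G_ju_j-\lambda u_j=f_j$. By \eqref{compare} and \eqref{J}, $u_j\in L_q\cap L_p$. Interpolating between $L_q$ and $L_\infty$, we get
$$
\|(\phi_k-\phi_{k-1})*u_j\|_p\le C_j2^{-k(\sigma+\alpha)(1-q/p)},\qquad k\ge1.
$$
Since $(\sigma+\alpha)(1-q/p)>\sigma$, it follows that $u_j\in H^\sigma_p$.

By \eqref{est2}, a subsequence of $u_j$ converges to some $u$ weakly in $H^\sigma_p$ and locally uniformly. We also have $\lambda|u_j|\le NJ_\lambda f_j$. Here $J_\lambda f_j\to J_\lambda f$ in $L_p\cap L_\infty$, and $J_\lambda f$ vanishes at infinity. Therefore $u_j\to u$ in $L_p\cap L_\infty$.

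\emph{Step 3: Passage to the limit.} For each $\beta$ we have $L_\beta^ju_j\le f_j+\lambda u_j$. By \eqref{Gj} and H\"older's inequality, $L_\beta^ju_j-L_\beta u_j\to0$ in $L_{1,\mathrm{loc}}$. Also $L_\beta u_j\to L_\beta u$ weakly in $L_p$. Hence
$$
h:=f+\lambda u-Gu\ge0.
$$
On the other hand, by \eqref{sub} and \eqref{Gj},
$$
F(u_j-u)\ge G_ju_j-G_ju=f_j+\lambda u_j-G_ju\to h\quad\text{in }L_p.
$$
Since $h\ge0$, we get $\|(F(u_j-u))_-\|_p\to0$. Assertion (c) holds with the exponent $p$ by Propositions \ref{propABP} and \ref{bc}. Since $u_j\to u$ uniformly, it shows that $(F(u_j-u))_+\to0$ locally in measure. Thus $h=0$, that is, $Gu-\lambda u=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{CZ}, (a) is equivalent to admissibility and is independent of $p$. Propositions \ref{propABP}, \ref{bc}, and \ref{ca} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a), where (b) and (c) are obtained for all finite $p\ge q$. If $\cA$ is admissible, we apply Theorem \ref{thm2} to a countable dense subset $\{K_\beta\}$ of $\cA$, with $\theta=0$ and $R_0=\infty$. This gives (d) and uniqueness for all finite $p\ge p_0$.

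It remains to prove (d)$\Rightarrow$(b). Let $u\in C^{\sigma+}$ and $f=(\lambda u-Fu)_+$. This function is uniformly continuous, and we may assume that $f\in L_p$. By (d) and the Sobolev embedding, there is $v\in H^\sigma_p$ such that
$$
\lambda v-Fv=f,\qquad\|v\|_\infty\le N\lambda^{\frac d{\sigma p}-1}\|f\|_p.
$$
Mollifying the inequalities $\lambda v-L_Kv\ge f$, we see that $v_j=\varrho_j*v$ satisfies $\lambda v_j-Fv_j\ge\varrho_j*f$. By \eqref{sub} and Lemma \ref{max},
$$
\lambda\sup(u-v_j)\le\sup(f-\varrho_j*f)\to0.
$$
Hence $\sup u\le\|v\|_\infty$, which proves (b).
\end{proof}

\section{Admissible families}\label{ex}

\begin{proof}[Proof of Theorem \ref{thm3} (i)]
Finite families are admissible by Theorem \ref{DK} (i). For the general case we take $p$ large, in the spirit of \cite{MP14}.

If $K,K'\in\cK$ and $|K-K'|\le\ep|y|^{-d-\sigma}$, then $(K-K')/\ep+2|y|^{-d-\sigma}$ belongs to the class $\cK$ with constants $1$ and $3$. So $\|L_Ku-L_{K'}u\|_p\le N\ep\|\ds u\|_p$. For each $j\ge0$, choose a $2^{-j}$-net of the parameter set with at most $C2^{jk}$ points. Every $L_{K_t}u$ is a telescoping sum over points of these nets close to $t$. At level $j$ there are at most $C2^{jk}$ possible increments, each with $L_p$ norm at most $C2^{-j\kappa}\|\ds u\|_p$. Bounding the largest increment by the $\ell_p$ norm of all of them, we get
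$$
\|F^*u\|_p\le C\sum_{j\ge0}2^{jk/p-j\kappa}\|\ds u\|_p.
$$
This is \eqref{cont} for $p>\max\{1,k/\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (ii)]
\emph{Case 1: $s<2$.} Let $u\in C_0^\infty$. For $r>0$ and $|e|=1$, put
$$
D_{r,e}=r^{-\sigma}\big(u(\cdot+re)-u-re\cdot\nabla u^r\big),
$$
where $u^r$ equals $0$, $r^{-d}\varrho(\cdot/r)*u$, or $u$ for $\sigma<1$, $\sigma=1$, or $\sigma>1$, respectively. For $K=a(y)|y|^{-d-\sigma}\in\cK$, using the cancellation condition if $\sigma=1$, we have
$$
L_Ku=\int_{\partial B_1}\int_0^\infty a(re)D_{r,e}\,\frac{dr}r\,dS(e).
$$
For some $c=c(\sigma)\in(0,1]$,
$$
|\widehat{D_{r,e}}(\xi)|\le N\min\{r|\xi|,(r|\xi|)^{-1}\}^c|\xi|^\sigma|\hat u(\xi)|.
$$
Fix $e$, and let $X_j=\int_{2^{-j}}^\infty D_{r,e}\,dr/r$ for $j\in\bZ$ and $X=\int_0^\infty D_{r,e}\,dr/r$. The Fourier transform of $X_j-\varrho_j*X$ obeys the last bound with $r=2^{-j}$. By Plancherel's theorem,
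\begin{equation}\label{square}
\|X\|_2^2+\sum_j\|X_j-\varrho_j*X\|_2^2+\int_0^\infty\|D_{r,e}\|_2^2\,\frac{dr}r\le N\|\ds u\|_2^2.
\end{equation}

Choose $t>2$ with $1/s+1/t>1$, and denote the $t$-variation of a sequence by $\mathrm{Var}_t$. The variational inequality for dyadic averages \cite{JSW08} states that $\|\mathrm{Var}_t(\varrho_j*X)\|_2\le N\|X\|_2$ for $t>2$. Together with \eqref{square}, it gives $\|\mathrm{Var}_t(X_j)\|_2\le N\|\ds u\|_2$. Now write
$$
\int_0^\infty a(re)D_{r,e}\,\frac{dr}r=\sum_ja(2^{-j}e)(X_j-X_{j-1})+\sum_j\int_{2^{-j}}^{2^{1-j}}\big(a(re)-a(2^{-j}e)\big)D_{r,e}\,\frac{dr}r.
$$
Young's inequality \cite{Yo36} states that
$$
\Big|\sum_ja_j(X_j-X_{j-1})\Big|\le N(s,t)\big(\sup_j|a_j|+\mathrm{Var}_s(a_j)\big)\mathrm{Var}_t(X_j).
$$
So for $K\in\cV_s$ the first sum is at most $N\,\mathrm{Var}_t(X_j)$ in absolute value. By the Cauchy--Schwarz inequality, the second is at most $N(\int_0^\infty|D_{r,e}|^2\,dr/r)^{1/2}$. Both bounds are independent of $K$. Integrating in $e$ and using Minkowski's inequality, we obtain $N_0(\cV_s)<\infty$.

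\emph{Case 2: $s\ge2$.} Since $\cV_2\subset\cV_s$, we may take $s=2$. Let $n=2^k$. Below, $P$ runs over the dyadic intervals in $[0,n)$ of lengths $2,4,\ldots,n$, and $\tau_P(t)=\operatorname{dist}(t,\bR\setminus P)/|P|$. The letter $c$ denotes positive constants independent of $n$. For any signs $\ep_P$, the function
$$
b(t)=\sum_P\ep_P(|P|/n)^{1/2}\tau_P(t)
$$
vanishes outside $(0,n)$ and satisfies
$$
|b(t)-b(t')|\le\sum_{i=1}^k(2^i/n)^{1/2}\min\{1,2^{-i}|t-t'|\}\le N(|t-t'|/n)^{1/2}.
$$
So its supremum and its $2$-variation are at most $N$. Let $\Gamma_j=\{2^{-j}\le|y|<2^{1-j}\}$. For a small $c$, all the radial kernels
$$
\Big(\frac{\nu+\Lambda}2+c\sum_{j=1}^nb(j)1_{\Gamma_j}(y)\Big)|y|^{-d-\sigma}
$$
belong to $\cV_2$. Optimizing the signs at each point, we get
\begin{equation}\label{signs}
Fu\ge L_{K_0}u+c\sum_P(|P|/n)^{1/2}|g_P|,
\end{equation}
where $K_0=\frac12(\nu+\Lambda)|y|^{-d-\sigma}$ and
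$$
g_P(x)=\sum_j\tau_P(j)\int_{\Gamma_j}\frac{u(x+y)-u(x)}{|y|^{d+\sigma}}\,dy.
$$

Take $u(x)=\sum_{i=1}^n2^{-i\sigma}\cos(2^ix_1)$. Then $g_P=-\sum_ic_{P,i}\cos(2^ix_1)$, where
$$
c_{P,i}=2^{-i\sigma}\sum_j\tau_P(j)\int_{\Gamma_j}\frac{1-\cos(2^iy_1)}{|y|^{d+\sigma}}\,dy\ge c\,\tau_P(i).
$$
The $L_1$ and $L_2$ norms of lacunary trigonometric polynomials are comparable \cite[Section 3.6]{Gr14}. So the mean of $|g_P|$ over a period is at least $c|P|^{1/2}$. Since $L_{K_0}u$ has mean zero, \eqref{signs} shows that the mean of $Fu$ is at least $ck\sqrt n$.

Finally, let $u_R=\zeta_0(\cdot/R)u$. By the formula in the proof of Lemma \ref{comm}, $\sup_{B_R}|Fu_R-Fu|\to0$ as $R\to\infty$. Hence $\|Fu_R\|_2\ge ck\sqrt n\,R^{d/2}$ for large $R$. On the other hand, Plancherel's theorem gives $\|\ds u_R\|_2\le N\sqrt n\,R^{d/2}$ for large $R$. Thus $N_0(\cV_2)\ge ck$ for every $k$, and $\cV_2$ is not admissible.
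\end{proof}

\end{document}
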